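\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{The extremal parameter of a quasilinear elliptic problem with a nonconvex source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We consider the Dirichlet problem $-\Delta_pv=\lambda f(x)(1+g(v))^{p-1}$ in a bounded domain of $\R^N$, where $g$ is nondecreasing. For convex $g$, it is known that renormalized solutions cease to exist at the same value of $\lambda$ as bounded solutions. We prove this without convexity or growth conditions, in every dimension, when $f$ is continuous and positive. For $f\in L^r$, $r>N/p$, we show that the two thresholds can differ, and we bound their ratio in terms of $N,p,r$ only. For the Laplacian with a bounded weight, they always coincide if $N=2$, and can differ for every $N\geq3$.\medskip

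\textbf{R\'esum\'e}

\textbf{Le param\`etre extr\'emal d'un probl\`eme quasilin\'eaire elliptique avec terme de source non convexe.} Nous comparons les seuils d'existence des solutions born\'ees et des solutions renormalis\'ees de $-\Delta_pv=\lambda f(x)(1+g(v))^{p-1}$, pour $g$ croissante quelconque. Ils sont \'egaux si $f$ est continue et strictement positive. Ils peuvent diff\'erer si $f\in L^r$, $r>N/p$, mais leur rapport admet une borne universelle.\medskip

{\Large Version fran\c{c}aise abr\'eg\'ee}\medskip

Soient $\Omega\subset\R^N$ un domaine born\'e lipschitzien, $1<p\leq N$, et $g$ continue et croissante sur $[0,\infty)$, avec $g(0)=0$. Notons $\lambda_b$ (resp. $\lambda_r$) la borne sup\'erieure des $\lambda$ pour lesquels (\ref{PV}) a une solution born\'ee (resp. renormalis\'ee).\smallskip

\textbf{Th\'eor\`eme 1} \textit{Si $f$ est continue et strictement positive sur $\overline\Omega$, alors $\lambda_r=\lambda_b$.}\smallskip

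\textbf{Th\'eor\`eme 2} \textit{Si $0\leq f\in L^r(\Omega)$, $r>N/p$, alors $\lambda_r\leq\big(\frac{N-N/r}{p-N/r}\big)^{p-1}\lambda_b$.}\smallskip

\textbf{Th\'eor\`eme 3} \textit{Pour tout $p<N$, il existe $g$, $r>N/p$ et $f\in L^r(\Omega)$ tels que $\lambda_b<\lambda_r$. Si $p=2$ ou $N>p^2/(p-1)$, on peut prendre $f$ et $1/f$ born\'ees.}

\section{Introduction and main results}

Throughout, $\Omega$ is a bounded Lipschitz domain of $\R^N$ $(N\geq2)$ and $1<p\leq N$. We study the nonnegative solutions of
\begin{equation}
-\Delta_pv=\lambda f(x)(1+g(v))^{p-1}\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega, \label{PV}
\end{equation}
where $\lambda>0$, $f\in L^r(\Omega)$ with $N/p<r\leq\infty$, $f\geq0$, $f\not\equiv0$, and
\begin{equation}
g\in C^0([0,\infty)),\qquad g(0)=0,\qquad g\text{ is nondecreasing}. \label{hg}
\end{equation}
Let $\lambda_b$ be the supremum of the $\lambda$ for which (\ref{PV}) has a solution in $W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$. Let $\lambda_r$ be the supremum of those for which it has a renormalized solution in the sense of \cite{DMOP}. Then $0<\lambda_b\leq\lambda_r\leq\infty$, and the question is whether $\lambda_b=\lambda_r$.

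For $p=2$, $f\equiv1$ and $g$ convex, the equality is due to Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. After a result of Cabr\'e and Sanch\'on \cite{CS} for $p>1$, Abdel Hamid and Bidaut-V\'eron proved it in smooth domains for $f\in L^r(\Omega)$ and $g$ superlinear and convex near infinity \cite[Theorem 1.4]{AB1}. In \cite{AB2} they removed the superlinearity. The interior estimates for stable solutions of \cite{CFRS}, \cite{CMS}, \cite{Luo} need no convexity, but they give boundedness only in low dimensions ($N\leq9$ if $p=2$). We know of no result covering all nondecreasing $g$, all smooth domains and all dimensions, even for $p=2$ and $f\equiv1$.

Set $T_k(s)=\min(s,k)$. We call \emph{supersolution} of (\ref{PV}) any measurable $v\geq0$, finite a.e., such that for every $k>0$
\begin{equation}
T_k(v)\in W^{1,p}_{loc}(\Omega),\qquad-\Delta_pT_k(v)\geq\lambda f(1+g(v))^{p-1}\chi_{\{v<k\}}\quad\text{in }\mathcal D'(\Omega). \label{sup}
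\end{equation}
No condition is imposed at the boundary. By the equation of the truncations \cite{DMOP}, a renormalized solution is a supersolution, even when a nonnegative measure is added to the right-hand side. For $p=2$, so are the weak solutions of \cite{BCMR}, by Kato's inequality.

Our main result requires nothing on $g$ beyond (\ref{hg}).

\begin{theorem}
\label{T1} Assume (\ref{hg}), and let $f$ be continuous and positive on $\overline\Omega$. Then:

(i) for $0<\lambda<\lambda_b$, problem (\ref{PV}) has a minimal \textbf{bounded} solution;

(ii) for $\lambda>\lambda_b$, it has \textbf{no supersolution}.

\noindent In particular $\lambda_r=\lambda_b$.
\end{theorem}

The content lies in (ii). In \cite{BCMR} and \cite{AB1}, a singular solution $v$ is regularized by composing it with a function of one variable. We first replace $v$ by its minimum over small balls pushed into $\Omega$. This gives a bounded supersolution of a problem with a small gradient term, which a change of unknown then removes.

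For the weights allowed in \cite{AB1}, the two thresholds are comparable, uniformly in $\Omega$, $f$ and $g$.

\begin{theorem}
\label{T2} Assume (\ref{hg}) and $f\in L^r(\Omega)$, $N/p<r\leq\infty$. Then
\begin{equation}
\lambda_b\leq\lambda_r\leq\Big(\frac{N-N/r}{p-N/r}\Big)^{p-1}\lambda_b. \label{ratio}
\end{equation}
Thus $\lambda_r=\lambda_b$ if $p=N$. If $p<N$, the equality still holds when $g(t)/t^m\to\infty$ as $t\to\infty$ for every $m$, or when $\liminf_{t\to\infty}g(t)\,t^{-(N-N/r)/(N-p)}=0$.
\end{theorem}

For instance $\lambda_r\leq(N/2)\lambda_b$ for the Laplacian with a bounded weight. One might expect that $\lambda_r=\lambda_b$ in all cases. This is \textbf{false}. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\begin{theorem}
\label{T3} Let $1<p<N$, $0\in\Omega$ and $a>-p$. Assume that
\[
\text{(i) }\ p+a<(p-1)(N-p),\qquad\text{or}\qquad\text{(ii) }\ p=2.
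\]
Then there exist $f\in C^\infty(\overline\Omega\setminus\{0\})$ with $f\asymp|x|^a$, and a smooth $g$ satisfying (\ref{hg}) with $1+g(t)\asymp(1+t)^q$ for some $q>1$, such that $\lambda_b<\lambda_r$. More precisely, for all $\lambda$ in some open interval, (\ref{PV}) has a solution in $W_0^{1,p}(\Omega)$ and no bounded solution.
\end{theorem}

Taking $a$ close to $-p$, we see that convexity cannot be dropped from \cite[Theorem 1.4]{AB1}, whatever $1<p<N$. If $p=2<N$ or $N>p^2/(p-1)$, we can take $a=0$, or $a>0$ small. Hence Theorem \ref{T1} fails if either the continuity or the positivity of $f$ is lost \textbf{at one point}. For the Laplacian, $\lambda_r=\lambda_b$ holds for all $g$ and all bounded $f$ if and only if $N=2$.

Theorem \ref{T1} also applies to the gradient problem of \cite{AB1},
\begin{equation}
-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \label{PU}
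\end{equation}
where $\beta\in C^0([0,L))$, $L\leq\infty$, $\beta\geq0$. Set $\gamma(t)=\int_0^t\beta$ and $\Psi(t)=\int_0^te^{\gamma/(p-1)}$, and define $g$ by $1+g(\Psi)=\Psi'$. Convexity of $g$ amounts to $\beta$ being nondecreasing, which we no longer need.

\begin{corollary}
\label{C} Let $f$ be continuous and positive on $\overline\Omega$, and $\Psi(L)=\infty$. For $\lambda<\lambda_b$, problem (\ref{PU}) has a nonnegative solution $u\in W_0^{1,p}(\Omega)$ with $\|u\|_\infty<L$. For $\lambda>\lambda_b$, it has no renormalized solution such that $0\leq u<L$ a.e.
\end{corollary}

\begin{remark}
We do not claim that the constant in (\ref{ratio}) is optimal for $p<N$; for convex $g$ it can be replaced by $1$, by \cite{AB1}, \cite{AB2}. We do not know whether $\lambda_b<\lambda_r$ can occur with a bounded weight when $p\neq2$ and $p<N\leq p^2/(p-1)$.
\end{remark}

\section{Proofs of the main results}

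We set $G=1+g$ and $F=G^{p-1}$. For $h\in W^{-1,p'}(\Omega)$, let $\cG(h)\in W_0^{1,p}(\Omega)$ be the solution of $-\Delta_pz=h$. We use the following classical facts. If $0\leq h\in L^r(\Omega)$, $r>N/p$, then $z=\cG(h)$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$ \cite{LU}. Moreover (see \cite{Ta}), for $t\geq0$,
\begin{equation}
\|z\|_\infty\leq t+C(N,p,r)\Big(\|h\|_{r}\,|\{z>t\}|^{\frac pN-\frac1r}\Big)^{1/(p-1)}. \label{stam}
\end{equation}
If $h\in C^\infty(\overline\Omega)$, then $z\in C^{1,\alpha}_{loc}(\Omega)$ \cite{To}, so $z$ is $C^2$ near any point where $\nabla z\neq0$.

A supersolution $v$ is identified with its representative $v(x)=\operatorname{ess\,liminf}_{y\to x}v(y)$. This is lower semicontinuous and $p$-superharmonic, and so obeys the strong minimum principle \cite[Chapter 7]{HKM}. If $z\geq0$ is $p$-superharmonic in $B(x,4\rho)$, comparison with a radial $p$-harmonic function in $\{\rho/2<|y-x|<4\rho\}$ gives $c_0=c_0(N,p)>0$ such that
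\begin{equation}
z(y)\geq c_0\Big(4-\frac{|y-x|}\rho\Big)\inf_{B(x,\rho)}z\qquad\text{for }y\in B(x,4\rho). \label{growth}
\end{equation}
We say that $\psi$ \emph{touches} $v$ at $y_0$ if $\psi\leq v$ near $y_0$ and $\psi(y_0)=v(y_0)$.

\begin{lemma}
\label{L1} Let $u_0=0$ and $u_{n+1}=\cG(\lambda fF(u_n))$. If $(u_n)$ is bounded in $L^\infty(\Omega)$, it converges to the minimal bounded solution of (\ref{PV}). This happens for every $\lambda<\lambda_b$. Moreover $\lambda_b>0$, and if $\lambda_b<\infty$, then $G(t)\geq c(1+t)$ for some $c>0$.
\end{lemma}

\textbf{Proof.} By comparison, $(u_n)$ is nondecreasing and stays below any nonnegative $z\in W^{1,p}(\Omega)$ such that $-\Delta_pz\geq\lambda fF(z)$. This applies to bounded solutions relative to any parameter $\geq\lambda$. The first two assertions follow by dominated convergence. If $\lambda^{1/(p-1)}G(t)\|\cG(f)\|_\infty\leq t$, then $u_n\leq t$ by induction. Hence $\lambda_b^{1/(p-1)}\|\cG(f)\|_\infty\geq\sup_{t>0}t/G(t)$, which gives the rest.\fin

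The first part of the next lemma is the usual passage from weak to viscosity supersolutions, as in \cite{JLM}.

\begin{lemma}
\label{L2} Let $f$ be continuous and positive, and let $v$ be a supersolution.

(i) If $\psi\in C^2$ touches $v$ at $y_0$ and $\nabla\psi(y_0)\neq0$, then $-\Delta_p\psi(y_0)\geq\lambda f(y_0)F(v(y_0))$.

(ii) Let $B$ be a ball with $\overline B\subset\Omega$, and let $y_0$ minimize $v$ on $\overline B$. Then $y_0\in\partial B$, and any $\psi\in C^1$ touching $v$ at $y_0$ satisfies $\nabla\psi(y_0)\neq0$.
\end{lemma}

\textbf{Proof.} By (\ref{sup}), $v$ is constant in no ball. In particular $v>0$.

(i) Otherwise $\psi_1=\psi-|y-y_0|^4$ satisfies $-\Delta_p\psi_1\leq\lambda fF(\psi)\leq\lambda fF(v)$ in a small ball $B(y_0,\rho)$. For large $k$, the function $(\psi_1+\rho^4/2-T_k(v))^+$ has compact support in this ball and vanishes on $\{v\geq k\}$. Using it as a test function in this inequality and in (\ref{sup}), we find that it is zero a.e. Thus $v(y_0)\geq\psi(y_0)+\rho^4/2$, a contradiction.

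(ii) The function $z=v-v(y_0)$ is positive in $B$ by the strong minimum principle. So $y_0\in\partial B$, and (\ref{growth}) gives $z\geq c\operatorname{dist}(\cdot,\partial B)$ in $B$ for some $c>0$. Suppose $\nabla\psi(y_0)=0$. Then $z+\rho\eta(\rho)\geq0$ in $B(y_0,6\rho)$, with $0\leq\eta(\rho)\to0$ as $\rho\to0$. Let $e$ be the outer normal to $B$ at $y_0$. Apply (\ref{growth}) to $z+\rho\eta(\rho)$ in $B(y_0-2\rho e,4\rho)$, at the point $y_0$. We get $\rho\eta(\rho)\geq2c_0c\rho$, which is impossible for small $\rho$.\fin

\textbf{Proof of Theorem \ref{T1}.} Part (i) is contained in Lemma \ref{L1}. Let $v$ be a supersolution for some $\lambda$. We must show that $\lambda\leq\lambda_b$, so we may assume $\lambda_b<\infty$. By Lemma \ref{L1},
\begin{equation}
f(x)F(t)\geq c(1+t)^{p-1}\qquad\text{on }\overline\Omega\times[0,\infty). \label{lin}
\end{equation}
Fix $\varepsilon\in(0,1/2)$. The constants below do not depend on the small parameter $\delta$.\smallskip

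\textit{Step 1: a bounded function.} There exist $V\in C_c^\infty(\R^N;\R^N)$ and $\delta_0>0$ such that
\[
B(x+\delta V(x),4\delta)\subset\Omega\qquad\text{for }x\in\overline\Omega,\ 0<\delta\leq\delta_0 .
\]
Indeed, since $\Omega$ is Lipschitz, there are a finite open cover $(O_i)$ of $\overline\Omega$, vectors $n_i$ and $c>0$ such that $B(x+tn_i,ct)\subset\Omega$ for $x\in O_i\cap\overline\Omega$ and $0<t\leq t_0$. Take $V=(4/c)\sum\chi_in_i$, where $(\chi_i)$ is a subordinate partition of unity. Any point of the above ball is reached from $x$ by the successive displacements $(4\delta/c)\chi_i(x)(n_i+c\xi)$, for some $|\xi|<1$. For small $\delta$, each nonzero displacement ends in $\Omega$.

Define
\[
w_\delta(x)=\min\{v(y):|y-x-\delta V(x)|\leq\delta\},\qquad x\in\overline\Omega.
\]
This function is positive and lower semicontinuous. Let $b=1+1/(1+\|V\|_\infty)\leq2$. The ball defining $w_{b\delta}(x)$ lies in $\overline B(x+\delta V(x),2\delta)$, so (\ref{growth}) gives $w_{b\delta}\geq2c_0w_\delta$ when $b\delta\leq\delta_0$. For $\delta\in[\delta_0/2,\delta_0]$ the functions $w_\delta$ are uniformly bounded, because all the balls involved meet a fixed finite set on which $v$ is finite. Iterating, we find $C,K>0$ such that
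\begin{equation}
1+w_\delta\leq C\delta^{-K}\quad\text{on }\overline\Omega. \label{poly}
\end{equation}
From now on we write $w=w_\delta$.\smallskip

\textit{Step 2: the inequality satisfied by $w$.} We claim the following for small $\delta$. If $\varphi\in C^1$ touches $w$ at $x_0\in\Omega$, then $\nabla\varphi(x_0)\neq0$. If moreover $\varphi\in C^2$, then
\begin{equation}
-\Delta_p\varphi+C_0\delta|\nabla\varphi|^{p-1}\geq(1-\varepsilon)\lambda fF(w)\qquad\text{at }x_0, \label{drift}
\end{equation}
with $C_0=C_0(N,p,V)$. We adapt the rotation argument that Caffarelli \cite{Caf} used for balls of variable radius.

By Lemma \ref{L2}(ii), $w(x_0)=v(y_0)$ with $y_0=x_0+\delta V(x_0)+\delta e$ and $|e|=1$. Let $E=I+\delta DV(x_0)$ and $s=|E^Te|=1+O(\delta)$. Choose a rotation $R=I+O(\delta)$ such that $sR^Te=E^Te$. The matrix $Z=(sR-E)/\delta$ is bounded, and its range is orthogonal to $e$. For $x$ near $x_0$, set
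\[
Y(x)=x+\delta V(x)+\delta\,\frac{e+Z(x-x_0)}{|e+Z(x-x_0)|}.
\]
Then
\[
Y(x_0)=y_0,\qquad DY(x_0)=E+\delta Z=sR,\qquad|D^2Y(x_0)|\leq C\delta .
\]
By definition $w\leq v\circ Y$ near $x_0$, so $\psi=\varphi\circ Y^{-1}$ touches $v$ at $y_0$. By Lemma \ref{L2}(ii), $\nabla\varphi(x_0)=sR^T\nabla\psi(y_0)\neq0$. If $\varphi\in C^2$, then
\[
D^2\varphi(x_0)=s^2R^TD^2\psi(y_0)R+\sum_i\partial_i\psi(y_0)D^2Y_i(x_0).
\]
Since $\Delta_p$ is invariant under rotations, it follows that
\[
|\Delta_p\varphi(x_0)-s^p\Delta_p\psi(y_0)|\leq C_0\delta|\nabla\varphi(x_0)|^{p-1}.
\]
As $f$ is positive and continuous on $\overline\Omega$, we have $s^pf(y_0)\geq(1-\varepsilon)f(x_0)$ for small $\delta$, uniformly in $x_0$. Now (\ref{drift}) follows from Lemma \ref{L2}(i).\smallskip

\textit{Step 3: removal of the gradient term.} We have
\[
|\nabla\varphi|^{p-1}\leq(1+w)^{p-1}+\frac{|\nabla\varphi|^p}{1+w}.
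\]
So (\ref{lin}) and (\ref{drift}) give, for small $\delta$,
\[
-\Delta_p\varphi+C_0\delta\frac{|\nabla\varphi|^p}{1+\varphi}\geq(1-2\varepsilon)\lambda fF(w)\qquad\text{at }x_0 .
\]
Let $\Phi(t)=\int_0^t(1+\tau)^{-C_0\delta/(p-1)}d\tau$. The left-hand side, multiplied by $(1+\varphi)^{-C_0\delta}$, equals $-\Delta_p\Phi(\varphi)$. By (\ref{poly}), and since $\delta\ln\delta\to0$, we can fix $\delta$ so small that $(1+w)^{-C_0\delta}\geq1-\varepsilon$ on $\overline\Omega$.

Set $W=\Phi(w)\leq w$ and $\lambda_1=(1-\varepsilon)(1-2\varepsilon)\lambda$. Then $W$ is positive, bounded and lower semicontinuous on $\overline\Omega$. Taking $\varphi=\Phi^{-1}(z)$, we see that any $z\in C^1$ touching $W$ at $x_0\in\Omega$ has $\nabla z(x_0)\neq0$, and that
\begin{equation}
-\Delta_pz(x_0)\geq\lambda_1f(x_0)F(W(x_0))\qquad\text{if }z\text{ is }C^2\text{ near }x_0. \label{visc}
\end{equation}

\textit{Step 4: comparison.} Let $(u_n)$ be the sequence of Lemma \ref{L1} for a parameter $\lambda'<\lambda_1$. We prove by induction that $u_n\leq W$. Assume this for some $n$. Since $fF(u_n)$ is continuous and positive on $\overline\Omega$, there is $h\in C^\infty(\overline\Omega)$ with
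\[
\lambda'fF(u_n)\leq h<\lambda_1fF(u_n).
\]
Then $z=\cG(h)\geq u_{n+1}$. Suppose that the upper semicontinuous function $z-W$ has a positive maximum $m$ on $\overline\Omega$. It is attained at some $x_0\in\Omega$, where $z-m$ touches $W$. Hence $\nabla z(x_0)\neq0$, and so $z$ is $C^2$ near $x_0$. Then (\ref{visc}) gives $h(x_0)\geq\lambda_1f(x_0)F(u_n(x_0))$, a contradiction. Thus $u_{n+1}\leq z\leq W$.

By Lemma \ref{L1}, $\lambda'\leq\lambda_b$. Letting $\lambda'\to\lambda_1$ and $\varepsilon\to0$, we get $\lambda\leq\lambda_b$.\fin

\textbf{Proof of Theorem \ref{T2}.} Suppose that (\ref{PV}) has a renormalized solution $v$ for some $\lambda>\lambda_b$. Take any $\kappa>0$ such that $\lambda'=(1+\kappa)^{1-p}\lambda>\lambda_b$. We know that $T_k(v)\in W_0^{1,p}(\Omega)$ and $\int_\Omega|\nabla T_k(v)|^p\leq Ck$. If $p<N$, Sobolev's inequality gives
\begin{equation}
|\{v>t\}|\leq Ct^{-N(p-1)/(N-p)}. \label{marc}
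\end{equation}
If $p=N$, the same holds with any negative exponent.

We use a concave truncation, in the spirit of \cite{BCMR}. For $t>0$, let
\[
z_t=\cG\big(\lambda fF(T_t(v))\big),\qquad\Phi_t(s)=\int_0^s\min\Big(1,\frac{G(t)}{G(\tau)}\Big)d\tau .
\]
Test (\ref{sup}) with $\eta(T_k(v))\xi$, where $0\leq\xi\in\mathcal D(\Omega)$ and $\eta$ is smooth, positive and nonincreasing. The term containing $\eta'$ is nonpositive. Letting $\eta\to(\Phi_t')^{p-1}$ uniformly on $[0,k]$, we obtain
\[
-\Delta_p\Phi_t(T_k(v))\geq\lambda fF(T_t(v))\chi_{\{v<k\}}.
\]
By comparison, and letting $k\to\infty$,
\begin{equation}
z_t\leq\Phi_t(v)\leq v. \label{zt}
\end{equation}

Suppose that $\|z_t\|_\infty\leq(1+\kappa)t$. Then $z=z_t/(1+\kappa)\leq T_t(v)$, so $-\Delta_pz\geq\lambda'fF(z)$. The sequence of Lemma \ref{L1} for $\lambda'$ would then be bounded, contradicting $\lambda'>\lambda_b$. Hence $\|z_t\|_\infty>(1+\kappa)t$ for every $t>0$.

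Let $I(t)=\int_t^\infty d\tau/G(\tau)$. By (\ref{zt}), $\|z_t\|_\infty\leq t+G(t)I(t)$ and $\{z_t>t\}\subset\{v>t\}$. Using also (\ref{stam}) and (\ref{marc}), we obtain
\begin{equation}
\kappa t\leq G(t)I(t)\qquad\text{and}\qquad\kappa t\leq CG(t)t^{-\sigma}, \label{two}
\end{equation}
where $\sigma=(p-N/r)/(N-p)$ if $p<N$, and $\sigma>0$ is arbitrary if $p=N$.

The second inequality gives $I(t)\leq Ct^{-\sigma}$. The first reads $-I'/I\leq1/(\kappa t)$, so $I(t)\geq I(1)t^{-1/\kappa}$ for $t\geq1$. Therefore $\kappa\leq1/\sigma$. In view of the choice of $\kappa$, this means $\lambda\leq(1+1/\sigma)^{p-1}\lambda_b$, and (\ref{ratio}) follows.

Finally, the lower bound on $I$ is impossible if $g(t)/t^m\to\infty$ for every $m$. The second inequality in (\ref{two}) is impossible if $\liminf g(t)t^{-1-\sigma}=0$. In both cases $\lambda_r=\lambda_b$.\fin

The examples of Theorem \ref{T3} use a staircase function $F$ and a self-similar weight, each piece of which forces the solution up to the next step. Let $0<\theta<1<M$ with $M^p\theta^{N-p}<1$, and let $0\leq\varphi\in C_c^\infty(\R^N\setminus\{0\})$. Define $\alpha\in(0,(N-p)/p)$ by $\theta^{-\alpha}=M$, and set, for $k\in\mathbb Z$,
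\begin{gather*}
\varphi_k(x)=(M^{p-1}\theta^{-p})^k\varphi(\theta^{-k}x),\qquad S_k=\operatorname{supp}\varphi_k,\\
\varpi(x)=|x|^{-\alpha(p-1)-p},\qquad D=M^{p-1}\theta^{-p-a}.
\end{gather*}
The statement of Theorem \ref{T3} is invariant under dilations of $\Omega$, so we may assume that $\Omega$ contains a closed ball containing all the $S_k$, $k\geq0$. We have $\sum\varphi_k\leq C\varpi$ and $\varpi\in L^{(p^*)'}(\Omega)$, where $p^*=Np/(N-p)$. Also $|x|^{-\alpha}\in W^{1,p}(\Omega)$ and $-\Delta_p|x|^{-\alpha}=c\varpi$ with $c>0$.

\begin{lemma}
\label{L3} The conclusion of Theorem \ref{T3} holds if there are $0<A_1<A_2$, $\eta>0$ and $k_0\geq1$ with the following two properties.

(a) The function $v_0=\cG(\sum_{k\geq0}\varphi_k+\eta\varpi)$ satisfies $v_0\leq A_1M^k$ on $S_k$ for all $k\geq0$.

(b) If $k\geq k_0$ and $u\in W_0^{1,p}(\Omega)\cap C(\overline\Omega)$ satisfies
\[
-\Delta_pu\geq\varphi_0+\dots+\varphi_k+\varphi_{k+1}\max\big(D^{-1}\chi_{\{u\geq A_2M^{k-1}\}},\,\chi_{\{u\geq A_2M^k\}}\big),
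\]
then $u\geq A_2M^k$ on $S_{k+1}$.
\end{lemma}

\textbf{Proof.} Fix $A_1<A_3<A_4<\min(A_2,MA_3)$. Let $F$ be smooth and nondecreasing, with
\[
F=D^{k_0}\ \text{ on }[0,A_3M^{k_0}],\qquad F=D^{k+1}\ \text{ on }[A_4M^k,A_3M^{k+1}]\quad(k\geq k_0),
\]
and let
\[
f=\sum_{k\geq0}D^{-\max(k,k_0)}\varphi_k+\eta'|x|^a,\qquad\eta'>0.
\]
The normalization $F(0)=1$ is recovered by moving the factor $D^{k_0}$ from $F$ to $f$. We have $f\asymp|x|^a$, so $f\in L^r(\Omega)$ for some $r>N/p$. Also $F\asymp(1+t)^Q$ with $M^Q=D$, that is, $Q=p-1+(p+a)/\alpha>p-1$.

Suppose that $u$ is a bounded solution for some $\lambda\geq1$. It is continuous, and $F(u)\geq D^{k_0}$. By (b) and induction, for every $k\geq k_0$ we have $u\geq A_2M^k$, hence $F(u)\geq D^{k+1}$, on $S_{k+1}$. This contradicts the boundedness of $u$.

Now let $v=(A_3/A_1)v_0$ and $\lambda_1=(A_3/A_1)^{p-1}>1$. By (a), $F(v)\leq D^{\max(k,k_0)}$ on $S_k$. By comparison $v\leq C|x|^{-\alpha}$, so $|x|^aF(v)\leq C\varpi$. For small $\eta'$ we get
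\[
\lambda_1fF(v)\leq\lambda_1\Big(\sum_{k\geq0}\varphi_k+\eta\varpi\Big)=-\Delta_pv .
\]
For $\lambda\leq\lambda_1$, the sequence of Lemma \ref{L1} thus stays below $v$. Then $fF(u_n)$ converges in $L^{(p^*)'}(\Omega)$ by dominated convergence, and $u_n$ converges to a solution in $W_0^{1,p}(\Omega)$. The required interval is $(1,\lambda_1)$.\fin

\textbf{Proof of Theorem \ref{T3}, case (i).} Here $\varphi$ is radial. Let $\nu=(N-p)/(p-1)$ and $s=|x|^{-\nu}$. To a radial $h$ with $0\leq h\leq C\varpi$ we associate the measure $d\mu=\nu^{-p}|x|^ps^{-p}h\,ds$ on $(0,\infty)$. A direct computation shows that
\[
P_\mu(s)=\int_0^s\mu((t,\infty))^{1/(p-1)}dt,
\]
as a function of $x$, belongs to $W^{1,p}_{loc}(\R^N)$ and solves $-\Delta_pP_\mu=h$.

Take $M=2$ and $R=\theta^{-\nu}$ large. Set $\varrho=(2/R)^{p-1}$ and $\tau=(p+a)/(N-p)$, so that $D^{1/(p-1)}=2R^\tau$. Choose $\varphi$ whose measure $\mu_0$ has mass $1-\varrho$ and is supported in $[1-\varepsilon,1]$. The measure $\mu_k$ of $\varphi_k$ then has mass $(1-\varrho)\varrho^k$ and is supported in $[(1-\varepsilon)R^k,R^k]$. Put
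\[
A_0=2(1-1/R),\qquad c_*=(1-\varepsilon)(1-\varrho)^{1/(p-1)}.
\]
Assumption (i) means that $\tau<p-1$, so $\varrho=o(R^{-\tau})$ as $R\to\infty$. Taking $R$ large and then $\varepsilon$ small, we can therefore choose
\[
A_0<A_1<A_2<c_*A_0(1+R^{-\tau}/2).
\]

Let $\mu$ correspond to $\sum_{k\in\mathbb Z}\varphi_k+\eta\varpi$. Then $v_0\leq P_\mu$ and $P_\mu(Rs)=2P_\mu(s)$, so $v_0\leq2^kP_\mu(1)$ on $S_k$. For $\eta=0$,
\[
P_\mu(1)\leq\sum_{j\leq0}(R^j-R^{j-1})(2/R)^j=A_0.
\]
By dominated convergence, (a) holds for small $\eta>0$.

Next let $\mu=\mu_0+\dots+\mu_k+d\mu_{k+1}$, with a constant $d\in\{0,1/D\}$. We integrate over the intervals $((1-\varepsilon)R^{j-1},(1-\varepsilon)R^j)$, $0\leq j\leq k+1$, keeping only the $j$-th mass on each. This gives
\[
P_\mu\geq c_*A_0\big(2^k(1+d^{1/(p-1)})-1/2\big)\qquad\text{on }S_{k+1}.
\]
On $\partial\Omega$, $P_\mu$ is bounded independently of $k$. Let $u$ be as in (b), with $k$ large. Comparison with $d=0$ gives $u\geq c_*A_02^k-C\geq A_22^{k-1}$ on $S_{k+1}$. We may then compare with $d=1/D$, and we get
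\[
u\geq c_*A_0(1+R^{-\tau}/2)2^k-C\geq A_22^k\qquad\text{on }S_{k+1}.
\]
This proves (b).\fin

\textbf{Proof of Theorem \ref{T3}, case (ii).} Now $p=2$ and $N\geq3$. The support of $\varphi$ will be a thin spine, modelled on Lebesgue's. The tip of the next spine is placed at the maximum point of the potential, where a small gain is enough to reach the next step of $F$. This higher step then propagates along that spine. We work in translated coordinates: the point $0$ of the theorem will be the fixed point of a homothety $T$ of ratio $\theta$.

The parameters are chosen in the following order: $M$ large; $\theta\leq1/2$ with $M^2\theta^{N-2}<1$; then $\kappa$, $\ell$ and $\varepsilon$ in $(0,1/8)$, each small with respect to the previous ones. The constants $C,c,C_1,c_1,K$ depend only on $N$. We write $o(1)$ for quantities which tend to $0$ uniformly as $\varepsilon\to0$, the other parameters being fixed. The Newtonian potential of $h$ is denoted by $U[h]$.\smallskip

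\textit{Step 1: the spine.} The function $\Gamma(d)=\int_0^1(t+d)^{2-N}dt$ decreases from $\infty$ to $0$ on $(0,\infty)$, and
\begin{equation}
\Gamma(\kappa d)\leq\kappa^{2-N}\Gamma(d),\qquad\int_0^h(t+d)^{2-N}dt\geq\Gamma(d)-\Gamma(h)\quad(h>0). \label{gam}
\end{equation}
For $0<z\leq1$, define the increasing function $\rho$ by $\Gamma(\rho(z))=1/(\varepsilon z)$, and put $b=\rho(1)=o(1)$. We require $4\ell\leq\kappa^{N-2}$, so that $\rho(4\ell)\leq\kappa b$ by (\ref{gam}). The explicit form of $\Gamma$ gives, for small $\varepsilon$,
\begin{equation}
\varepsilon\leq Cb^{N-3},\qquad\rho(1-4b)\geq b/2. \label{end}
\end{equation}
Let $e=(1,0,\dots,0)$. Fix a smooth radial $\omega$ of integral $1$, positive in the open unit ball and zero outside. Let $\omega_z(x)=\rho(z)^{-N}\omega((x-ze)/\rho(z))$. It is supported in $B_z=\overline B(ze,\rho(z))$, and
\[
U[\omega_z](x)\asymp(|x-ze|+\rho(z))^{2-N}.
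\]
For $\ell\leq z\leq1$, set
\[
\sigma_z=\varepsilon\int_\ell^zs\,\omega_s\,ds,\qquad\Sigma_z=\bigcup_{\ell\leq s\leq z}B_s .
\]

Given $x$, let $\zeta e$ be the nearest point of the segment $J=[\ell,1]e$, and let $d=|x-\zeta e|$. Then $|x-se|\geq(d+|s-\zeta|)/2$ for $s\in[\ell,1]$. Separating the $s\in[\zeta/2,2\zeta]$ from the others, for which $|s-\zeta|\geq\ell/2$, we get
\begin{equation}
U[\sigma_1](x)\leq C\varepsilon\zeta\,\Gamma\big(d+\rho(\zeta/2)\big)+o(1)\leq C_1. \label{up}
\end{equation}

Let $z_0=\ell+2\rho(4\ell)\leq2\ell$. We claim that
\begin{equation}
U[\sigma_z]\geq c_1>0\quad\text{on }\Sigma_z,\qquad\text{for }z_0\leq z\leq1. \label{low}
\end{equation}
Let $x\in B_t$ with $\ell\leq t\leq z$. If $t\leq2\ell$, then $[\ell,\max(t,z_0)]$ contains an interval of length $\rho(4\ell)$ with endpoint $t$. By (\ref{gam}), this interval contributes at least
\[
c\varepsilon\ell\big(\Gamma(\rho(2\ell))-\Gamma(\rho(4\ell))\big)=c/4.
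\]
If $t>2\ell$, the interval $[t/2,t]$ contributes at least $c\varepsilon t\big(\Gamma(\rho(t))-\Gamma(\ell)\big)=c-o(1)$. This proves (\ref{low}).\smallskip

\textit{Step 2: definition of $T$ and $\varphi$.} The potential $U[\omega]$ is radial and strictly decreasing. Define $K$ by $K(U[\omega](0)-U[\omega](e/2))=C_1+1$, and let
\[
\psi=\sigma_1+Kb^{N-2}\omega_1,\qquad m=\max U[\psi].
\]
Then $\|\psi\|_1=o(1)$. By (\ref{up}), $1\leq m\leq C$, and $U[\psi]\leq m-1$ outside $B(e,b/2)$. So the maximum is attained at some $x^*\in B(e,b/2)$. By (\ref{end}), $\psi\leq Cb^{-2}$ in $B(e,3b)$. The interior gradient estimate for Poisson's equation then gives
\begin{equation}
|\nabla U[\psi]|\leq C/b\qquad\text{in }B(e,2b). \label{grad}
\end{equation}
Set $T(x)=x^*+\theta(x-\ell e)$. It maps $J$ into the half-line $J'=x^*+[0,\infty)e$. Let $\varphi=\xi\psi$, where $\xi$ is smooth, $0\leq\xi\leq1$, $\xi=0$ within distance $\kappa b$ of $J'$, and $\xi=1$ beyond distance $2\kappa b$.

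The support of $\psi-\varphi$ lies in $B(e,3b)$ and has measure at most $C\kappa^{N-1}b^N$. Hence
\begin{equation}
0\leq U[\psi-\varphi]\leq Cb^{-2}(\kappa^{N-1}b^N)^{2/N}\leq C\kappa. \label{hole}
\end{equation}
We have $S_0\subset\Sigma_1\subset\{x_1\leq1+b\}$ and $T(\Sigma_1)\subset\{x_1\geq1-b\}$. Moreover $T$ maps $\{x_1\geq1-b\}$ into $H=\{x_1\geq1+\theta/2\}$. So the fixed point of $T$ lies in $H$, away from $S_0$. With this point as origin we are in the setting of Lemma \ref{L3}, with $S_j=T^j(S_0)$ and $U[\varphi_j]=M^jU[\varphi]\circ T^{-j}$. We take
\[
A_1=m+\kappa,\qquad A_2=m+2\kappa.
\]

\textit{Step 3: proof of (a).} We estimate $\sum_{j\in\mathbb Z}U[\varphi_j](x)$ for $x\in S_0$.

The terms $j<0$ sum to at most $m/(M-1)\leq1$. If $x\in B(e,b/2)$, their sum is $o(1)$, because then $T^{-j}x\in H$, where $U[\varphi]=o(1)$. Whether or not $x\in B(e,b/2)$, the terms $j\leq0$ thus sum to at most $m+o(1)$.

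For $j\geq2$ we have $S_j\subset H$ and $\|\varphi_j\|_1=(M\theta^{N-2})^j\|\varphi\|_1$. These terms sum to $o(1)$.

For $j=1$, the point $y=T^{-1}x$ satisfies $y_1\leq\ell+2b/\theta\leq2\ell$ and $\operatorname{dist}(y,J)\geq\kappa b$. The term $Kb^{N-2}\omega_1$ contributes $o(1)$ at $y$. So (\ref{up}) and (\ref{gam}) give
\[
U[\varphi_1](x)\leq CM\varepsilon\ell\,\Gamma(\kappa b)+o(1)\leq CM\ell\kappa^{2-N}+o(1).
\]

For $\ell$ and then $\varepsilon$ small, the whole sum is at most $m+\kappa/2$. Thus, for small $\eta$, the function $P=U[\sum_{j\in\mathbb Z}\varphi_j+\eta\varpi]$ is at most $A_1$ on $S_0$. Since $v_0\leq P$ and $P\circ T=MP$, (a) follows.\smallskip

\textit{Step 4: proof of (b).} Let $u$ be as in (b), and let $\tilde u=M^{-k}u\circ T^k$. The Green function of $\Omega$ differs from the Newtonian kernel by a locally bounded function. So for large $k$ we have, on $T(\Sigma_1)$,
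\begin{equation}
\tilde u\geq U[\varphi]+U\big[\varphi_1\max(D^{-1}\chi_{\{\tilde u\geq A_2/M\}},\,\chi_{\{\tilde u\geq A_2\}})\big]-\kappa. \label{ut}
\end{equation}
Since $\varphi\chi_{\Sigma_z}\geq\sigma_z-(\psi-\varphi)$, estimates (\ref{low}) and (\ref{hole}) give
\begin{equation}
U[\varphi_1\chi_{T(\Sigma_z)}]\geq Mc_1/2\quad\text{on }T(\Sigma_z),\qquad\text{for }z_0\leq z\leq1. \label{fuse}
\end{equation}

As $\rho(4\ell)\leq\kappa b$, the tip $T(\Sigma_{z_0})$ lies in $B(x^*,2\kappa b)$. By (\ref{grad}), (\ref{hole}) and (\ref{ut}), we have $\tilde u\geq m-C\kappa\geq A_2/M$ there. We use (\ref{ut}) again, together with (\ref{fuse}) and $M/D=\theta^{2+a}$. For small $\kappa$ we obtain
\[
\tilde u\geq m-C\kappa+\theta^{2+a}c_1/2\geq A_2\qquad\text{on }T(\Sigma_{z_0}).
\]
Let $z$ be the largest number in $[z_0,1]$ such that $\tilde u\geq A_2$ on $T(\Sigma_z)$. By (\ref{ut}) and (\ref{fuse}), $\tilde u\geq Mc_1/2-\kappa>A_2$ on $T(\Sigma_z)$, because $M$ is large. Since $\tilde u$ and $\rho$ are continuous, this forces $z=1$. As $S_1\subset T(\Sigma_1)$, (b) holds, and Lemma \ref{L3} applies.\fin

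\textbf{Proof of Corollary \ref{C}.} We use the correspondence of \cite{AB1}. If $v$ is a bounded solution of (\ref{PV}), then $u=\Psi^{-1}(v)$ solves (\ref{PU}) by the chain rule, and $\|u\|_\infty<L$. Conversely, let $u$ be a renormalized solution of (\ref{PU}) with $0\leq u<L$ a.e. For $0<K<L$,
\[
-\Delta_pT_K(u)\geq(\beta(u)|\nabla u|^p+\lambda f)\chi_{\{u<K\}}.
\]
Test this with $e^{\gamma(T_K(u))}\xi$, where $0\leq\xi\in\mathcal D(\Omega)$. The terms containing $\beta$ cancel, and we obtain (\ref{sup}) for $v=\Psi(u)$ and $k=\Psi(K)$. Theorem \ref{T1} gives $\lambda\leq\lambda_b$.\fin

\end{document}
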